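\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\0}{\mathtt{0}}
\newcommand{\1}{\mathtt{1}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\ovl}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\Intro}[1]{{\small #1\par}\medskip}

\begin{document}

\title[A short proof of the admissibility condition]
{A short proof of the admissibility condition for quadratic kneading sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An abstract quadratic Hubbard tree can be drawn in the plane, compatibly with its dynamics, unless it has an \emph{evil} periodic orbit of branch points. Bruin and Schleicher proved that an evil orbit of exact period $m$ exists if and only if the kneading sequence fails an explicit \emph{admissibility condition} for period $m$.

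We give a short, self-contained proof of this theorem, for periodic and preperiodic critical orbits alike. It takes place in a single subtree, formed by the points that share their first $m$ symbols with the critical value. Both implications come from one lemma, which tells how the first return map acts on an arm from the point at which this arm leaves the subtree.
\end{abstract}

\maketitle

\section{Introduction}

Much of the dynamics of a postcritically finite polynomial is visible on a finite invariant tree, introduced by Douady and Hubbard \cite{Orsay}. In degree two, the critical point cuts this tree into at most two pieces, and the \emph{kneading sequence} records which piece the critical orbit visits at each time. It is natural to ask which sequences arise. For real maps the answer is due to Milnor and Thurston \cite{MT}, and for complex quadratic polynomials it is due to Bruin and Schleicher \cite{BS}.

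Bruin and Schleicher work with abstract Hubbard trees, which carry no embedding into the plane. The only obstruction to an embedding that respects the dynamics is an \emph{evil} orbit: a periodic orbit of branch points whose arms do not form a single cycle. Their main theorem, stated below as Theorem~\ref{ThmMain}, detects these orbits and their exact periods by three conditions on the kneading sequence. The standard example is $\ovl{\1\0\1\1\0\star}$, found by Penrose \cite{Pe} among others; it has an evil orbit of period $3$. The theory is developed further in the monograph \cite{BKS} and, for higher degrees, in Kaffl's thesis \cite{Ka}. Existence of the abstract trees is shown in \cite{Existence} and, more generally, in \cite{HS}; it will not be needed here.

The purpose of this paper is to simplify the proof. Let $U$ be the set of points whose itineraries agree with the kneading sequence for $m$ entries. An arc leaves $U$ at a point that maps to the critical value after at most $m$ steps, and we only ask whether it takes exactly $m$ steps. This shortens the argument of \cite{BS} in three places.
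\begin{itemize}
\item One count of arms gives both the characteristic point of a periodic orbit and the dynamics of its arms (Lemma~\ref{LemChar}). It takes the place of four statements, \cite[3.1, 3.3, 3.4 and 3.6]{BS}.
\item Given an evil orbit, we iterate the critical value until it leaves $U$. We need to know where this happens, but not when. So the most delicate step in \cite{BS}, a two-sided estimate of this time by the number of arms \cite[Lemma~4.11]{BS}, disappears. So does the tracking of images of closest precritical points.
\item In the converse direction, the evil point is a fixed point of an inverse branch. Neither the shape of the subtree around it nor its number of arms has to be determined.
\end{itemize}

Several ingredients are taken from \cite{BS}, and we reprove all of them. These are the basic facts in Lemma~\ref{LemBasic}, the notion of characteristic point, the cutting time argument in Lemma~\ref{LemRho}, the embedding criterion, and the connected hull used in Proposition~\ref{PropConverse}. Lemma~\ref{LemExit} isolates an observation that occurs in the proofs of \cite[Proposition~3.3 and Lemma~4.9]{BS}. The proof of Lemma~\ref{LemChar} is similar in spirit to the way Milnor \cite{Mi} finds the critical value sector of an orbit portrait. From outside, we use only the elementary topology of finite trees, including their fixed point property.

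Section~\ref{SecTrees} sets up trees, cylinders and their exits. Section~\ref{SecPeriodic} treats the arms at a periodic orbit and embeddings into the plane. Section~\ref{SecAdmiss} states the admissibility condition and proves the theorem.

\section{Hubbard Trees and Cylinders}
\label{SecTrees}

This section recalls the setting of \cite{BS} and relates exits from cylinders to the kneading sequence.

A \emph{tree} $T$ is a finite connected graph without cycles. The \emph{arms} at $x\in T$ are the components of $T\sm\{x\}$. \emph{Endpoints} have one arm and \emph{branch points} have three or more. We write $[x_1,\dots,x_k]$ for the smallest connected set containing $x_1,\dots,x_k$; thus $[x,y]$ is the arc from $x$ to $y$, and $(x,y)$ is its interior. A tree is a retract of a closed disk, so each of its continuous self-maps has a fixed point.

\begin{definition}[Hubbard Tree]
A \emph{Hubbard tree} consists of a tree $T$, a continuous surjection $f\colon T\to T$ and a \emph{critical point} $c_0\in T$, subject to the following requirements. Write $c_k=f^{\circ k}(c_0)$, and call the points $c_k$ and the branch points \emph{marked}.
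\begin{enumerate}
\item The map $f$ is at most two-to-one, and it is locally injective at every point except possibly $c_0$.
\item The orbit of $c_0$ is finite and contains all endpoints of $T$, and the \emph{critical value} $c_1$ differs from $c_0$.
\item (Expansivity) For any two distinct marked points $x,y$, there is an $n\ge0$ with $c_0\in f^{\circ n}([x,y])$.
\end{enumerate}
\end{definition}

\begin{lemma}[Basic Properties]
\label{LemBasic}
\leavevmode
\begin{enumerate}
\item If $c_0\notin(x,y)$, then $f$ maps $[x,y]$ homeomorphically onto $[f(x),f(y)]$.
\item For $x\ne c_0$, there is an injection $f_*$ from the arms at $x$ to the arms at $f(x)$ such that $f(y)\in f_*A$ whenever $y\in A$ and $c_0\notin(x,y)$.
\item The point $c_1$ is an endpoint, $c_0$ has at most two arms, and branch points map to branch points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $f(a)=f(b)$ for distinct $a,b\in[x,y]$. The non-degenerate tree $f([a,b])$ has an endpoint other than $f(a)$. This is the image of a point in $(a,b)$, at which $f$ cannot be locally injective, a contradiction.

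(2) Two arcs from $x$ into the same arm have a common initial piece, so $f_*$ is well defined by (1). It is injective by (1), applied to short arcs through $x$.

(3) If $c_1$ had two or more arms, then by (2) so would every $c_k$ with $k\ge1$. But $T$ has an endpoint other than $c_0$. Hence $c_1$ is an endpoint. By (1), a point sufficiently close to $c_1$ and different from it has a preimage in every arm at $c_0$, so there are at most two such arms. The last claim now follows from (2).
\end{proof}

The map $f_*$ is the action of $f$ on what \cite{BS} calls local arms.

Let $T_\1$ be the arm at $c_0$ containing $c_1$, let $T_\0$ be the other arm (or the empty set), and let $T_\star=\{c_0\}$. The \emph{itinerary} of $x$ is the sequence $\tau_1\tau_2\dots$ with $f^{\circ(i-1)}(x)\in T_{\tau_i}$. The \emph{kneading sequence} $\nu=\nu_1\nu_2\dots$ is the itinerary of $c_1$. It contains a $\star$ only when $c_0$ is periodic, and then exactly at the multiples of the period.

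\begin{definition}[$\rho$-Function and Internal Address]
For $k\ge1$, put $\rho(k)=\inf\{j>k:\nu_j\ne\nu_{j-k}\}$, with $\inf\emptyset=\infty$. Let $\orb_\rho(k)$ be the set of finite terms of $k,\rho(k),\rho(\rho(k)),\dots$. The \emph{internal address} of $\nu$ is $\orb_\rho(1)$.
\end{definition}

The \emph{cylinder} of a word $w=w_1\dots w_m$ over $\{\0,\1\}$ is the open set $U$ of points whose itineraries begin with $w$. By Lemma~\ref{LemBasic}\,(1) and induction on $m$, it contains the arc between any two of its points. Moreover, $f^{\circ m}$ is injective on the closure $\ovl U$, because $f^{\circ(i-1)}(\ovl U)$ lies in $T_{w_i}\cup\{c_0\}$, where $f$ is injective. Since cylinders are connected, expansivity implies that \emph{two distinct marked points never have the same $\star$-free itinerary}.

\begin{definition}[Exits]
Let $U$ be a non-empty cylinder of a word of length $m$, and let $x\notin U$. As $U$ is open and connected, all arcs from $U$ to $x$ leave $U$ at the same point $e\in\ovl U\sm U$. We call $e$ the \emph{exit towards $x$}. Its itinerary has a $\star$ among the first $m$ entries, and the position $k$ of the first $\star$ is the \emph{step} of the exit. Thus $f^{\circ k}(e)=c_1$.
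\end{definition}

\begin{lemma}[Exits and $\rho$-Orbits]
\label{LemRho}
Suppose that $\nu_1\dots\nu_m$ contains no $\star$, and let $U$ be its cylinder. If the itinerary of $x$ first differs from $\nu$ at position $k\le m$, then the step of the exit towards $x$ is the largest element of $\orb_\rho(k)$ not exceeding $m$.
\end{lemma}

\begin{proof}
The map $f^{\circ(k-1)}$ sends $[c_1,x]$ homeomorphically onto an arc that starts in $T_{\nu_k}$ and ends outside it. Let $\zeta\in(c_1,x]$ be the point that is sent to $c_0$. Then $f^{\circ k}(\zeta)=c_1$ lies in the open set $U$. So every $x'\in(c_1,\zeta)$ close to $\zeta$ has an itinerary beginning with
\[
\nu_1\dots\nu_k\,\nu_1\dots\nu_m .
\]
If $\rho(k)>m$, these points lie in $U$, so the exit towards $x$ is $\zeta$ and has step $k$. If $\rho(k)\le m$, the itinerary of $x'$ first differs from $\nu$ at position $\rho(k)$, and $x'$ has the same exit as $x$. The claim follows by downward induction on $k$.
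\end{proof}

\section{Arms at Periodic Orbits}
\label{SecPeriodic}

\Intro{Here we single out one point on a periodic orbit and describe the first return map on its arms, first as a permutation and then in terms of exits. The criterion for embedding a tree into the plane follows.}

Let $Z$ be a periodic orbit of exact period $m$ with $c_0\notin Z$; by Lemma~\ref{LemBasic}, this covers all periodic orbits of branch points. Put $g=f^{\circ m}$. The injection $f_*$ permutes the finite set of all arms at points of $Z$. The cycles of $f_*$ correspond to the cycles of $g_*:=f_*^{\,m}$ on the arms at any one point $z\in Z$. If $U$ is the cylinder of length $m$ containing $z$, and $A$ is an arm at $z$, then Lemma~\ref{LemBasic}\,(2) gives
\begin{equation}
\label{EqArm}
g(A\cap\ovl U)\subset g_*A .
\end{equation}

\begin{definition}[Tame and Evil Orbits]
A periodic orbit of branch points is \emph{tame} if its arms form a single cycle, and \emph{evil} if they form several.
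\end{definition}

\begin{lemma}[Characteristic Point]
\label{LemChar}
Suppose that $Z$ consists of branch points, or that its points have at least two arms and all arms form a single cycle. Then some $z\in Z$, called the \emph{characteristic point}, has two different arms $G_0$ and $G_1$ with
\[
(Z\sm\{z\})\cup\{c_0\}\subset G_0,\qquad c_1\in G_1 .
\]
The arms at $z$ other than $G_0$ all lie on one cycle, and $g_*G_0\in\{G_0,G_1\}$.
\end{lemma}

\begin{proof}
Call an arm at a point of $Z$ \emph{inner} if it meets $Z\cup\{c_0\}$, and \emph{outer} otherwise. We make four observations.

(a) \emph{Some point of $Z$ has exactly one inner arm, and hence has an outer arm.} Take an endpoint, other than $c_0$, of the subtree spanned by $Z\cup\{c_0\}$.

(b) \emph{Every cycle contains an inner arm.} This is clear if there is only one cycle. Otherwise, let $A$ be an arm at a branch point $y\in Z$, and let $x\in A$ be an endpoint of $T$. If no arm in the cycle of $A$ contained $c_0$, then $f^{\circ i}(A)\subset f_*^{\,i}A$ for all $i$, and $[x,y]$ would violate expansivity.

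(c) \emph{If $A$ is inner and $f_*A$ is outer, then $c_1\in f_*A$.} Indeed, $A$ contains $c_0$: otherwise it contains a point of $Z$, and $f_*A$ contains the image of that point.

(d) \emph{At most one outer arm contains $c_1$}, since outer arms are components of $T\sm Z$.

By (a) and (b), outer arms exist, and the cycle of each of them passes at some time from an inner arm to an outer one. By (c) and (d), this can happen only at one particular outer arm $G_1\ni c_1$. So all outer arms lie on the cycle of $G_1$.

Let $z$ be the point of $Z$ at which $G_1$ is an arm. Along $z,f(z),\dots,f^{\circ(m-1)}(z)$, inner arms map to inner arms, so their number does not decrease. By (a), the point $z$ has exactly one inner arm $G_0$. Finally, $f_*^{\,m-1}G_0$ is inner, so $g_*G_0$ is either inner or equal to $G_1$.
\end{proof}

There are thus two possibilities. If $g_*G_0=G_1$, there is a single cycle. If $g_*G_0=G_0$, the orbit is evil, and $g_*$ cyclically permutes the remaining arms, of which there are at least two.

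\begin{lemma}[Exits at the Characteristic Point]
\label{LemExit}
In the situation of Lemma~\ref{LemChar}, let $U$ be the cylinder of length $m$ containing $z$. Let $A$ be an arm at $z$, let $x\in A\sm U$, and let $k$ be the step of the exit towards $x$. Then
\[
g_*A=G_1\ \text{ if } k=m,\qquad\qquad g_*A=G_0\ \text{ if } k<m .
\]
\end{lemma}

\begin{proof}
Let $e\in A$ be the exit. If $k=m$, then $g(e)=c_1$, and $g_*A=G_1$ by \eqref{EqArm}. If $k<m$, then $f^{\circ k}([z,e])$ joins $f^{\circ k}(z)\in G_0$ to $c_1\in G_1$, so it contains $z$. Hence $g([z,e])$ contains $f^{\circ(m-k)}(z)\in G_0$, and $g_*A=G_0$ by \eqref{EqArm}.
\end{proof}

\begin{proposition}[Embedding into the Plane]
\label{PropEmbed}
A Hubbard tree has no evil orbit if and only if it has an embedding into the plane for which $f_*$ preserves the cyclic order of the arms at every branch point.
\end{proposition}

\begin{proof}
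Given such an embedding, the first return map rotates the arms at each periodic branch point, so it fixes all of them or none. At the characteristic point of an evil orbit, it would fix $G_0$ but not $G_1$.

Conversely, suppose that all orbits are tame. At each periodic branch point, order the arms cyclically as $A,g_*A,g_*^2A,\dots$, where $g$ is the first return map. Since $f_*$ commutes with $g_*$, it preserves these orders. Every other branch point eventually maps to a periodic one, and we pull the cyclic orders back under the injections $f_*$. Any choice of cyclic orders is realized by an embedding, as one sees by drawing the edges one at a time.
\end{proof}

\section{The Admissibility Condition}
\label{SecAdmiss}

\Intro{We state the condition of Bruin and Schleicher and translate it into the language of exits. The two implications of the theorem are then Propositions~\ref{PropDirect} and~\ref{PropConverse}.}

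\begin{definition}[Admissibility Condition {\cite[Definition~4.1]{BS}}]
The sequence $\nu$ \emph{fails the admissibility condition for period $m$} if all of the following are true:
\begin{enumerate}
\item $m\notin\orb_\rho(1)$;
\item $\rho(k)\le m$ for every divisor $k<m$ of $m$;
\item $\rho(m)$ is finite, and $m\in\orb_\rho(r)$, where $\rho(m)=sm+r$ with $1\le r\le m$.
\end{enumerate}
\end{definition}

\begin{theorem}[Bruin and Schleicher {\cite[Theorem~4.2]{BS}}]
\label{ThmMain}
Let $(T,f)$ be a Hubbard tree with kneading sequence $\nu$, and let $m\ge1$. Then $T$ has an evil orbit of exact period $m$ if and only if $\nu$ fails the admissibility condition for period $m$.

Consequently, $T$ has an embedding into the plane that is respected by the dynamics if and only if there is no period for which $\nu$ fails the admissibility condition.
\end{theorem}

The second statement follows from the first and Proposition~\ref{PropEmbed}. From now on we fix $m$ and write $g=f^{\circ m}$ and $x_j=g^{\circ j}(c_1)$.

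\begin{lemma}[The Condition in Terms of Exits]
\label{LemTranslate}
Suppose that $w=\nu_1\dots\nu_m$ contains no $\star$, and let $U$ be its cylinder. Then conditions {\rm(1)}, {\rm(2)} and {\rm(3)} are equivalent, respectively, to the following:
\begin{enumerate}
\item[(1$'$)] the exit towards $c_0$ has step less than $m$;
\item[(2$'$)] the sequence $\ovl w=www\dots$ has exact period $m$;
\item[(3$'$)] some $x_j$ lies outside $U$, and if $x_s$ is the first such point, then the exit towards $x_s$ has step $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{LemRho} to $c_0$, whose itinerary differs from $\nu$ at position $1$. For (2), note that a divisor $k<m$ of $m$ has $\rho(k)>m$ exactly when $w$ is a repetition of its first $k$ symbols. For (3), note that $\rho(m)$ is the first position at which $\nu$ differs from $\ovl w$. So it is finite exactly when some $x_j$ lies outside $U$. If $\rho(m)=sm+r$, then $x_s$ is the first such point, and its itinerary first differs from $\nu$ at position $r$. Now apply Lemma~\ref{LemRho} to $x_s$.
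\end{proof}

\begin{proposition}[Evil Orbits Fail the Condition]
\label{PropDirect}
If $T$ has an evil orbit of exact period $m$, then $\nu$ fails the admissibility condition for period $m$.
\end{proposition}

\begin{proof}
Let $z$ be the characteristic point, $\ovl w$ its itinerary, and $U$ the cylinder of the word $w$ of length $m$. The map $g_*$ fixes $G_0$ and cyclically permutes the other arms at $z$. In particular $g_*G_1\notin\{G_0,G_1\}$, so $G_1\subset U$ by Lemma~\ref{LemExit}. Hence $w=\nu_1\dots\nu_m$, and we can use Lemma~\ref{LemTranslate}.

(1$'$) We have $c_0\in G_0$ and $g_*G_0=G_0$. By Lemma~\ref{LemExit}, the exit towards $c_0$ has step less than $m$.

(2$'$) The $m$ branch points on the orbit of $z$ have distinct itineraries, by expansivity.

(3$'$) By expansivity again, $c_1$ does not have itinerary $\ovl w$. So there is a first $x_s\notin U$. By \eqref{EqArm}, it lies in the arm $A=g_*^{\,s}G_1$. As $g_*A\ne G_0$, Lemma~\ref{LemExit} shows that the exit towards $x_s$ has step $m$.
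\end{proof}

\begin{proposition}[Failure Produces an Evil Orbit]
\label{PropConverse}
If $\nu$ fails the admissibility condition for period $m$, then $T$ has an evil orbit of exact period $m$.
\end{proposition}

\begin{proof}
We first check that $w=\nu_1\dots\nu_m$ contains no $\star$. Otherwise $c_0$ is periodic of exact period $n\le m$, and $n$ does not divide $m$ because $\rho(m)<\infty$. Then $\nu_{m+n}\ne\star=\nu_n$, so $\rho(m)\le m+n$ and $r\le n$. But $\rho(k)\le n$ for all $k<n$, and $\rho(n)=\infty$. Hence $\orb_\rho(r)$ ends at $n<m$, contrary to (3).

So (1$'$), (2$'$) and (3$'$) hold for the cylinder $U$ of $w$. Let $e\in[x_0,x_s]$ be the exit towards $x_s$; it satisfies $g(e)=c_1=x_0$. The map $g$ is injective on the tree
\[
H=[x_0,\dots,x_{s-1},e]\subset U\cup\{e\},
\qquad\text{and}\qquad
g(H)=[x_1,\dots,x_s,x_0]\supset H .
\]
Thus the inverse of $g|_H$ maps $H$ continuously into itself, and it has a fixed point $z$. Since $g(e)\ne e$, we have $z\in U$, so $z$ has itinerary $\ovl w$; in particular $z\ne c_1$. Any point of $U$ that is fixed by $g$ has this itinerary. By (2$'$), therefore, $f^{\circ k}(z)\notin U$ for $0<k<m$, and $z$ has exact period $m$.

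Let $A$ be the arm at $z$ containing $c_1$. If $g_*A=A$, then \eqref{EqArm} puts all of $x_0,\dots,x_s$ into $A$. This gives $g(H)\subset A$, which is absurd because $z\in g(H)$. So $A$ lies on a cycle of $g_*$ of length at least two.

Suppose that this is the only cycle. Then Lemma~\ref{LemChar} applies to the orbit of $z$. Its characteristic point lies on $[z,c_1]\subset U$, so it is $z$ itself. Since $g_*G_0=G_1$, Lemma~\ref{LemExit} says that the exit towards $c_0$ has step $m$, contrary to (1$'$).

Hence there is a second cycle. So $z$ has at least three arms, and its orbit is evil.
\end{proof}

This completes the proof of Theorem~\ref{ThmMain}.

\begin{example}[Period Three]
The sequence $\nu=\ovl{\1\0\1\1\0\star}$ has internal address $1\to2\to4\to5\to6$. For $m=3$ we find $\rho(1)=2$ and $\rho(3)=6$, so $s=1$, $r=3$, and the admissibility condition fails. Here $U$ is the cylinder of $\1\0\1$, and $e=x_1=c_4$. The map $f^{\circ3}$ reverses the arc $H=[c_1,c_4]$, and its fixed point on this arc is the evil branch point. The exit towards $c_0$ has step $2$, so it lies in a third arm.
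\end{example}

\begin{remark}
The number of arms played no role, but it can be read off afterwards by the argument of \cite[Proposition~4.13]{BS}. The tree $g(H)$ arises from $H$ by attaching $[e,x_s]$ at the endpoint $e$, so $g$ permutes the branch points of $H$. These have itinerary $\ovl w$, so by expansivity $g(H)$ has no branch point other than possibly $z$. Now $x_0$ is an endpoint of $g(H)$, and inductively so are $x_1,\dots,x_s$. They thus lie in $s+1$ different arms at $z$, which form one cycle. By Lemma~\ref{LemChar}, the evil point has exactly $s+2$ arms.
\end{remark}

\end{document}
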